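# Fair termination in the linear π-calculus by a game on channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciccone and Padovani proved that well-typed processes of the calculus πLIN are fairly terminating. Their proof invokes cut elimination for μMALL∞, the infinitary proof system for linear logic with fixed points. We give a short, self-contained proof of the same theorem. An infinite execution defines a game between the two ends of each channel. Following a process that wins at all of its channels yields a branch that violates the typing condition.

## 1. The theorem and what is new

Write $\Gamma\Vdash P$ for "$P$ is well typed in $\Gamma$" and $\Rightarrow$ for reduction in zero or more steps. The definitions are recalled in Section 2.

**Theorem 1** (Ciccone and Padovani [1]). *If $o:\mathbf 1\Vdash P$ and $P\Rightarrow Q$, then $Q\Rightarrow\bar o()$. Consequently, $P$ is fairly terminating.*

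**Previous proofs.** The proof in [1] resolves all choices statically and shows that the resolved process is well typed and is simulated by the original. It then expands links into possibly infinite proofs and cites the productivity of cut elimination for μMALL∞ [3, Proposition 3.5].

That citation contains the difficulty. The result is due to Baelde, Doumane and Saurin [2], extending the additive case of Fortier and Santocanale [6]. Their argument takes the part of a proof visited by a diverging reduction and repairs it into a proof in an auxiliary "truncated" system. It then applies a soundness theorem for a truncated truth semantics, proved with ordinal approximants. Baelde, Doumane, Kuperberg and Saurin [4] treat primitive axioms, which correspond to links, under a more liberal validity condition. They report that axioms add substantial difficulties.

Recently, Curzi and Leigh [5] gave two further proofs of cut elimination. Both construct reducibility candidates and prove a generalised soundness theorem for them. Their calculus has neither links nor choices, so a transfer to πLIN is still needed to obtain Theorem 1.

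**What is new.** The contribution is the termination argument of Section 5. It works on the given typing derivation and uses one game, with two kinds of move and two winning conditions.

- It needs no translation, auxiliary proof system, model of the formulas, reducibility candidates or ordinals.
- Links and choices are each one short case of the argument.
- It works in every typing context and for every order of communications. It therefore also proves that processes of rank zero terminate, which [1] states without a separate proof.

Theorem 1 is obtained in full. Processes need not be regular, ranks may be infinite, and fixed points may alternate arbitrarily. The only result used without proof is König's lemma. The papers [2–5] also establish that the limit of cut elimination is a valid proof. Theorem 1 does not need this, and we do not reprove it.

**Borrowed ideas.** Resolving choices by least rank comes from [1], as do the routine Lemmas 2 and 3, which we reprove. Our nets are the multicuts of [2, 6]. Following a false sequent up a derivation is the standard soundness argument for infinite proofs (compare [7]). Reading truth values off a diverging reduction is the idea of [2]; here "winning" plays the role of "false". Lemmas 6 and 7 are standard, and we include their short proofs.

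## 2. The calculus

This section only recalls definitions from [1].

**Formulas** are the closed terms of the grammar
$$A,B::=\mathbf 0\mid\top\mid\mathbf 1\mid\bot\mid A\oplus B\mid A\mathbin{\&}B\mid A\otimes B\mid A\mathbin{⅋}B\mid\mu X.A\mid\nu X.A\mid X .$$
The dual $A^\perp$ exchanges $\mathbf 0/\top$, $\mathbf 1/\bot$, $\oplus/\&$, $\otimes/⅋$ and $\mu/\nu$, and fixes variables. Put $A_1\star A_2\leadsto A_i$ for each binary connective $\star$, and $\sigma X.C\leadsto C\{\sigma X.C/X\}$ for $\sigma\in\{\mu,\nu\}$.

A *path* is an infinite sequence $A_0\leadsto A_1\leadsto\cdots$. It is a *ν-path* if the formulas occurring infinitely often in it have a least element in the subformula order, and that element begins with $\nu$.

**Processes and derivations** are the possibly infinite trees generated by the following rules.

| Conclusion | Premises |
|---|---|
| $x:A,\ y:A^\perp\vdash x\leftrightarrow y$ (link) | none |
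| $\Gamma,\Delta\vdash (x)(P\parallel Q)$ (cut) | $\Gamma,x:A\vdash P$ and $\Delta,x:A^\perp\vdash Q$ |
| $\Gamma\vdash P\oplus Q$ (choice) | $\Gamma\vdash P$ and $\Gamma\vdash Q$ |
| $\Gamma,x:\top\vdash \mathsf{case}\,x\{\}$ | none |
| $x:\mathbf 1\vdash\bar x()$ | none |
| $\Gamma,x:\bot\vdash x().P$ | $\Gamma\vdash P$ |
| $\Gamma,\Delta,x:A\otimes B\vdash\bar x(y,z)(P\parallel Q)$ | $\Gamma,y:A\vdash P$ and $\Delta,z:B\vdash Q$ |
| $\Gamma,x:A\mathbin{⅋}B\vdash x(y,z).P$ | $\Gamma,y:A,z:B\vdash P$ |
| $\Gamma,x:A_1\oplus A_2\vdash\mathsf{in}_i\,\bar x(y).P$ | $\Gamma,y:A_i\vdash P$ |
| $\Gamma,x:A_1\mathbin{\&}A_2\vdash\mathsf{case}\,x(y)\{P_1,P_2\}$ | $\Gamma,y:A_i\vdash P_i$ for $i=1,2$ |
| $\Gamma,x:\mu X.C\vdash\mathsf{rec}\,\bar x(y).P$ | $\Gamma,y:C\{\mu X.C/X\}\vdash P$ |
| $\Gamma,x:\nu X.C\vdash\mathsf{corec}\,x(y).P$ | $\Gamma,y:C\{\nu X.C/X\}\vdash P$ |

Names in round parentheses are bound and are chosen fresh. The last nine forms are *actions* with *subject* $x$. Those containing $\bar x$ are *senders*, and the others are *receivers*.

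**Reduction.** The structural precongruence $\preccurlyeq$ is generated by $x\leftrightarrow y\preccurlyeq y\leftrightarrow x$, commutativity $(x)(P\parallel Q)\preccurlyeq(x)(Q\parallel P)$, and associativity
$$(x)(P\parallel(y)(Q\parallel R))\preccurlyeq(y)((x)(P\parallel Q)\parallel R)\qquad\text{if }x\in\mathrm{fn}(Q),\ y\notin\mathrm{fn}(P).$$
The basic reductions are
$$\begin{aligned}
P_1\oplus P_2&\to P_i\\
(x)(x\leftrightarrow y\parallel P)&\to P\{y/x\}\\
(x)(\bar x()\parallel x().P)&\to P\\
(x)(\bar x(y,z)(P_1\parallel P_2)\parallel x(y,z).Q)&\to(y)(P_1\parallel(z)(P_2\parallel Q))\\
(x)(\mathsf{in}_i\,\bar x(y).P\parallel\mathsf{case}\,x(y)\{Q_1,Q_2\})&\to(y)(P\parallel Q_i)\\
(x)(\mathsf{rec}\,\bar x(y).P\parallel\mathsf{corec}\,x(y).Q)&\to(y)(P\parallel Q).
\end{aligned}$$
The last four are *communications*. In addition, $P\to Q$ implies $(x)(P\parallel R)\to(x)(Q\parallel R)$, and $P\preccurlyeq R\to Q$ implies $P\to Q$.

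A *run* is a maximal reduction sequence $(P_i)$. It is *fair* if there are only finitely many $i$ for which $P_i$ has a finite run. A process is *fairly terminating* if all its fair runs are finite.

**Well-typed processes.** A *thread* on an infinite branch starts at a context entry of some judgment and follows it along the branch forever. An entry that is not the subject passes unchanged to the premise. The subject passes to one of the entries replacing it. A *ν-thread* is a thread that is the subject infinitely often and whose formulas at those moments form a ν-path. (In [1], addresses attached to formulas serve to record this ancestry. As in [5], we follow the entries directly.)

The *rank* of processes, with values in $\mathbb N\cup\{\infty\}$, is the least solution of the following equations. A choice has rank one plus the minimum of the ranks of its two alternatives. A binary $\mathsf{case}$ has the maximum of the ranks of its continuations. Any other process has the sum of the ranks of its immediate subprocesses.

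A branch is *fair* if it passes through only finitely many choices of finite rank. We write $\Gamma\Vdash P$ if $\Gamma\vdash P$ has a *valid* derivation, meaning one in which every fair infinite branch carries a ν-thread.

## 3. Nets

**Lemma 2.** *If $\Gamma\Vdash P$, and $P\preccurlyeq Q$ or $P\to Q$, then $\Gamma\Vdash Q$.*

*Proof.* A flipped link is typed by the link rule. For each other basic rule, invert the typing of the left side. The resulting subderivations type the right side:

- directly, for choice and unit communication;
- after renaming $x$ to $y$, for link reduction;
- with one cut, for commutativity and for sum and recursion communication;
- with two cuts, for pair communication and for associativity, where $x\in\mathrm{fn}(Q)$ forces $x$ into the context of $Q$.

The surrounding rules still apply, since the typing context is unchanged. Up to renaming, only finitely many rule instances have changed. So every infinite branch of the new derivation shares a tail with a branch of the old one. Fairness and the existence of a ν-thread depend only on a tail. ∎

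A *net* is a valid derivation of some $\Gamma\vdash R$ in which finitely many cuts are marked as *opened*. Each opened cut must be the root or a premise of an opened cut, and the opened cuts bind distinct names. The subderivations that remain when the opened cuts are removed are the *agents*. We regard an agent as unchanged by renaming a channel or flipping a link.

The *graph* of the net has the agents as vertices. Each opened cut on a name $x$ gives an edge between the two agents that have $x$ in their contexts. For each $x:A$ in $\Gamma$, we also add an inert *dummy* leaf holding $x:A^\perp$, joined to the agent holding $x$.

The graph is a **tree**, because each cut joins two trees by one edge. The edges at an agent are exactly its context entries, and the two ends of an edge hold dual formulas.

A *step* from one net to another *consumes* one or two agents and replaces each by some of its premises, called its *children*. There are four kinds of step.

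- **Open.** An agent $(x)(P\parallel Q)$ is replaced by $P$ and $Q$, joined by a new edge $x$.
- **Choose.** An agent $P_1\oplus P_2$ is replaced by a $P_i$ **of least rank**.
- **Forward.** An agent $x\leftrightarrow y$, where $x$ is bound by an opened cut, is removed. Its two edges merge into one.
- **Communicate.** Two agents have the same subject $x$. Their formulas for $x$ are dual and there is no rule for $\mathbf 0$, so they match a communication rule. They are replaced by the continuations on its right side. The edge $x$ is replaced by the zero, one or two edges *carried* by the message. The receiver has one child, which holds all the carried edges. The sender has one child for each carried edge.

Every other edge of a consumed agent passes to the child whose context contains it.

**Lemma 3.** *Each step applicable to a net with process $R$ leads to a net whose process is $R$ or a reduct of $R$.*

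*Proof.* Open does not change the process. For the other steps we must expose a redex. A choice is already one.

Suppose $x$ is free in an agent $P$ that is not an operand of the opened cut on $x$. Up to commutativity, that cut is $(x)(S\parallel(y)(T\parallel U))$ with $P$ inside $T$. Associativity turns it into $(y)((x)(S\parallel T)\parallel U)$. The graph is unchanged, $S$ is still an operand of the cut on $x$, and the other operand has fewer agents. Repeating this makes $P$ an operand.

Doing so for the link, or for both communicating agents, exposes the redex. Commutativity and the closure rules for $\to$ let us contract it under the opened cuts. Take the derivation built in Lemma 2, and mark any cuts created by the contraction as opened. ∎

**Lemma 4.** *A net for $o:\mathbf 1\vdash R$ that admits no step has $R=\bar o()$.*

*Proof.* Every link has a name other than $o$, so all agents are actions. Their subjects are distinct. If there are $k$ agents, there are $k-1$ opened cuts, so some agent has subject $o$. That agent is $\bar o()$, whose context is exactly $o:\mathbf 1$. Its only neighbour is the dummy leaf, so $k=1$. ∎

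The substance of the proof is the following theorem, proved in Section 5.

**Theorem 5.** *No net admits an infinite sequence of steps.*

*Proof of Theorem 1.* By Lemma 2, $o:\mathbf 1\Vdash Q$. View $Q$ as a net with one agent and take steps for as long as possible. By Theorem 5 this stops, and Lemmas 3 and 4 give $Q\Rightarrow\bar o()$. Since $\bar o()$ cannot reduce, every process on a run of $P$ has a finite run. Hence every fair run of $P$ is finite. ∎

## 4. Two standard facts

The first fact is folklore; see [3, 5]. The argument through finite segments follows [10].

**Lemma 6.** *Only finitely many formulas are reachable from a given one by $\leadsto$. On every path, the formulas occurring infinitely often have a least element, which begins with $\mu$ or $\nu$. Hence exactly one of a path and its dual is a ν-path.*

*Proof.* Finiteness follows by structural induction, allowing free variables. Indeed, everything reachable from $A=\sigma X.C$ is either $A$ or $C'\{A/X\}$ with $C'$ reachable from $C$.

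If $A\leadsto B$, then every closed subformula $E$ of $B$ is comparable with $A$. This is clear for binary connectives. If $A=\sigma X.C$ and $B=C\{A/X\}$, an occurrence of $E$ either contains a substituted copy of $A$, lies inside one, or is already a subformula of $C$. By induction from its last member backwards, every finite segment of a path therefore has a least member.

Apply this to a segment whose members are exactly the formulas occurring infinitely often. The least one is a fixed point, since otherwise one of its proper subformulas would also occur infinitely often. Finally, duality preserves $\leadsto$ and the subformula order, and exchanges $\mu$ with $\nu$. ∎

A *parity game* is a directed graph of positions. Each position belongs to one of two players, Even and Odd, and has a *priority* from a fixed finite set of integers. The owner of the current position chooses the next move, and loses if there is none. Even wins an infinite play exactly when the least priority seen infinitely often is even.

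The next lemma is classical [8, 9], and we use the usual induction on priorities. The proof is short because our strategies may depend on the history of the play.

**Lemma 7.** *From each position of a parity game, exactly one player has a winning strategy.*

*Proof.* They cannot both have one, since the two strategies could be played against each other. For existence, use induction on the number of priorities of positions that have a move. If there are none, every play ends at once.

Otherwise let $d$ be the least such priority. By symmetry, assume $d$ is even. Let $Z$ be the set of positions of priority $d$ that have a move, and let $W$ be the set of positions from which Odd has a winning strategy. Define an auxiliary game in which the positions of $Z$ are dead ends, won by Odd exactly when they lie in $W$. The induction hypothesis applies to this game.

If Odd wins the auxiliary game from $p$, then $p\in W$: he follows that strategy and, on reaching $Z$, continues with a winning strategy from there. So Even wins the auxiliary game from every $p\notin W$.

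From such a $p$, let her follow her auxiliary strategy in the original game. If the play reaches $q\in Z$, then $q\notin W$. If $q$ is hers, some move avoids $W$; if it is Odd's, all moves do. So she can keep the next position outside $W$ and start afresh there. If she restarts infinitely often, she wins by priority $d$. Otherwise she wins by her last auxiliary strategy. ∎

## 5. Proof of Theorem 5

Suppose $N_0,N_1,\dots$ is an infinite sequence of nets related by steps. By prepending Open steps, we may assume that $N_0$ has a single agent, a valid derivation $D$. Every agent in the sequence is then, up to renaming, the subderivation at a node of $D$.

The consumed nodes form an infinite, finitely branching tree. By König's lemma it has an infinite branch. Fix one, and call the unique agent $b_n$ of $N_n$ on this branch the *beacon*. Each $b_n$ is eventually consumed, and $b_{n+1}$ is either $b_n$ or a child of $b_n$.

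### The game

Two players sit at the two ends of an edge of $N_n$. Each holds the formula at his own end. Deleting the edge splits the tree into the two players' *sides*. A move takes the players to an edge of $N_{n+1}$.

- If the step is a communication on their edge, the move is **active**. The player at the sender picks one of the carried edges, and loses if there is none. Each player goes to the end of that edge that is a child of his vertex.
- Otherwise the move is **idle** and forced: the players keep their ends of the edge. If a player sits at a link that is being removed, he moves to the link's other neighbour, which is his end of the merged edge.

An active move changes each player's formula by $\leadsto$. An idle move preserves both formulas.

An idle move also keeps the beacon on the same player's side. This is because the step consumes agents on one side only, while the other side keeps exactly the same vertices.

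Infinite plays are decided as follows.

- **(W1)** If there are infinitely many active moves, the players' formulas at these moves form dual paths. The player with the ν-path **loses**. By Lemma 6 there is exactly one such player.
- **(W2)** Otherwise, the beacon eventually stays on one player's side. That player **wins**.

This is a parity game. To see this, fix a starting position and call one of the players Even. By Lemma 6, the formulas she can come to hold have size less than some $M$. Give a position where she holds $A$ the priority
$$\begin{cases}
2\,\mathrm{size}(A)+1&\text{if the move is active and }A\text{ begins with }\nu,\\
2\,\mathrm{size}(A)&\text{if the move is active and }A\text{ does not begin with }\nu,\\
2M&\text{if the move is idle and the beacon is on her side},\\
2M+1&\text{if the move is idle and the beacon is on the other side}.
\end{cases}$$
A proper subformula has smaller size, so the parity condition is exactly (W1) and (W2).

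The rules treat the two players alike. Lemma 7 therefore gives:

> $(*)$ For each edge of each $N_n$, exactly one of its two ends has a winning strategy.

### Following a winner

We construct agents $t_n$ of $N_n$, each equipped with **a winning strategy for its end of every one of its edges**.

Let $t_0$ be the only agent of $N_0$. Its edges lead to dummies, which never communicate and are never the beacon. So it wins all these edges by (W2).

If the next step does not consume $t_n$, put $t_{n+1}=t_n$. Otherwise there are five cases.

1. **Open.** By $(*)$, one of the two children has a winning strategy for the new edge. Let $t_{n+1}$ be that child, and give it such a strategy.
2. **Choose.** Let $t_{n+1}$ be the only child.
3. **Communicate, with $t_n$ the sender.** Its strategy for the subject is winning, so it picks a carried edge. Let $t_{n+1}$ be the child holding that edge. This child holds no other carried edge.
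4. **Communicate, with $t_n$ the receiver.** Let $t_{n+1}$ be the only child. The opponent may pick any carried edge, so the strategy for the subject provides a continuation for each of them.
5. **Forward.** This case cannot occur. Let $u$ and $v$ be the neighbours of the link $t_n$. After the forced move, its strategy against $u$ wins the merged edge for $v$, while its strategy against $v$ wins the same edge for $u$. This contradicts $(*)$.

Except for the new edge in case 1, every edge of $t_{n+1}$ is reached from an edge of $t_n$ by one move consistent with the strategy for that edge. Equip it with the remainder of that strategy. The remainder is still winning, since (W1) and (W2) ignore finite prefixes. This completes the construction.

### The contradiction

Suppose some $t_m$ is never consumed. Then $t_m\ne b_m$. Consider the first edge on the route from $t_m$ to $b_m$ in the tree. Since $t_m$ never communicates, all moves from this edge are idle, and the beacon stays on the opponent's side. So $t_m$ loses this edge by (W2), contrary to the construction.

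Hence every $t_n$ is eventually consumed, and these agents trace an infinite branch of $D$. Along this branch the rank never increases, and it strictly decreases at every choice of finite rank, because Choose takes an alternative of least rank. So the branch is fair. Since $D$ is valid, the branch carries a ν-thread.

This thread starts at an edge of some $t_n$. By construction, following it gives a play consistent with the winning strategy of $t_n$ for that edge. The active moves occur exactly when the thread passes through a rule as its subject. The player using the strategy therefore has a ν-path, and loses by (W1). This contradiction proves Theorem 5, and with it Theorem 1. ∎

## 6. Processes of rank zero

Theorem 5 makes no assumption on the order of steps, so it also gives the remaining termination claim of [1], in any context.

**Corollary 8.** *If $\Gamma\Vdash P$ and $P$ has rank $0$, then every run of $P$ is finite.*

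*Proof.* By the rank equations, $P$ contains no choice. Suppose it has an infinite run. A use of $\preccurlyeq$ inside the continuation of an action does not affect which reductions are enabled, and can be postponed until that action has been consumed. So assume there are no such uses.

Before each reduction, take Open steps until no agent is a cut. By Theorem 5, finitely many suffice. Now $\preccurlyeq$ leaves the graph unchanged, and the reduction is a Forward or Communicate step. We obtain an infinite sequence of steps, contradicting Theorem 5. ∎
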